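\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\id}{\mathrm{id}}

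\begin{document}

\title[Markoff triples over finite local rings]{Markoff triples and Nielsen equivalence\\ over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCullough and Wanderley conjectured that the essential solutions to $x^2+y^2+z^2=xyz+\kappa$ over a finite field form one orbit. Martin proved this over $\bF_p$ when $24{,}504{,}480\nmid p^2-1$, and it is now known for all large $p$. For $p\geq17$ we extend these theorems to every finite local ring $R$ with residue field $\bF_p$: there is one orbit if and only if an explicit quotient $K(R,\kappa)$ of $K_2(R)$ is trivial. This gives transitivity modulo $p^n$ for every $\kappa\not\equiv4$ modulo $p$, whereas the classical Markoff equation has exactly $\frac12(p+1)$ essential orbits over $\bZ[\zeta_p]/(p^2)$. An invariant with values in $K(R,\kappa)$ classifies the orbits when $R$ is generated by $\kappa$ and one more element, and also when $R$ has small nilpotency index. We show that it does not classify them over all finite local rings.
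\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Throughout, $R$ is a finite commutative local ring with maximal ideal $\fm$. Its residue field $k$ has characteristic $p\geq5$ and order $q\geq17$, and a bar denotes reduction to $k$. Fix $\kappa\in R$ with $\bar\kappa\neq4$. Solutions to
\begin{equation}\label{eq:markoff}
x^2+y^2+z^2=xyz+\kappa
\end{equation}
are called \emph{Markoff triples}. They are permuted by the group $V$ generated by the Vieta involution $\sigma_z(x,y,z)=(x,y,xy-z)$ and its analogues $\sigma_x$ and $\sigma_y$.

A Markoff triple over $k$ is \emph{essential} if it equals $(\tr A,\tr B,\tr AB)$ for a generating pair of $\SL_2(k)$. We call a Markoff triple over $R$ \emph{essential} if its reduction is essential and its coordinates generate the ring $R$. Both conditions are preserved by $V$, and both hold for the traces of a generating pair of $\SL_2(R)$.

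Our starting point is the following statement about the residue field.
\begin{equation}\tag{Q}\label{Q}
V\text{ is transitive on the essential Markoff triples over }k.
\end{equation}
For $k=\bF_p$ it is a theorem in each of these cases:
\begin{itemize}
\item $24{,}504{,}480\nmid p^2-1$, by Martin \cite[Theorem 1.1]{Mar};
\item $p>10^{320}$, by Jiang \cite[Theorem 1.1]{Jia}, who made explicit the result for large $p$ due to Chen \cite{Che} and Kingsbury-Neuschotz \cite{KN};
\item $\bar\kappa=0$, by Jabara \cite{Jab}.
\end{itemize}

In Section \ref{ss:background} we define a quotient $K(R,\kappa)$ of the finite $p$-group $K_2(R)$, and in Section \ref{sec:2} we attach an element $\iota(P)\in K(R,\kappa)$ to each essential triple $P$. Here is our main theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{Q}, and suppose that essential triples over $R$ exist.
\begin{enumerate}
\item They form a single $V$-orbit if and only if $K(R,\kappa)$ is trivial.
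\item Suppose that $R=\bZ[\kappa,r]$ for some $r\in R$, or that $\fm^{(p-1)/2}=0$. Then essential triples $P$ and $P'$ lie in the same $V$-orbit if and only if $\iota(P')=\iota(P)^{\pm1}$.
\end{enumerate}
When $R=\bZ[\kappa,r]$, essential triples always exist, and the number of orbits they form is $\frac12(|K(R,\kappa)|+1)$.
\end{theorem}

Every finite quotient of a discrete valuation ring is generated by one element, and its $K_2$ is known. This gives the following.

\begin{corollary}\label{cor:main}
Assume \eqref{Q}. The essential triples form a single orbit if $R$ is $\bZ/p^n\bZ$, or $k[t]/(t^n)$, or a quotient of the ring of integers in a $p$-adic field not containing a primitive $p^{\text{th}}$ root of unity $\zeta_p$. If $R=\bZ[\zeta_p]/(p^n)$ with $n\geq2$ and $\kappa=0$, they form exactly $\frac12(p+1)$ orbits.
\end{corollary}

Lifting from $\bF_p$ to $\bZ/p^n\bZ$ was known to Bourgain, Gamburd, and Sarnak for $\kappa=0$; see \cite{Jan}. Jang \cite{Jan} extended it to $\kappa\equiv0\bmod p^2$ and to the case in which $\kappa-4$ is a nonzero square modulo $p$. Corollary \ref{cor:main} removes these restrictions on $\kappa$. In another direction, Meiri and Puder \cite{MP} treated $\kappa=0$ for many squarefree moduli. Since $K_2(\bZ/N\bZ)$ is trivial for odd $N$, the obstruction in Theorem \ref{thm:main} does not appear in those settings.

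Our second theorem carries Martin's description of Nielsen classes \cite[Theorem 1.2]{Mar} over to $\SL_2(R)$. The terminology is recalled in Section \ref{ss:background}.

\begin{theorem}\label{thm:nielsen}
Let $k=\bF_p$ with $p\geq67$. Assume \eqref{Q} and either hypothesis of Theorem \ref{thm:main}(2). Two generating pairs of $\SL_2(R)$ with commutator trace $\kappa-2$ are Nielsen equivalent if and only if their lifted commutators are conjugate in $\widetilde{\SL}_2(R)$ up to inversion. In particular, when $R=\bZ/p^n\bZ$ the Higman invariant determines the Nielsen class.
\end{theorem}

One might hope that Theorem \ref{thm:main}(2) needs no hypothesis on $R$. This is false.

\begin{theorem}\label{thm:limit}
For every prime $p\geq17$ there exist $R$ and $\kappa$, with $k=\bF_p$, and two essential triples that have the same reduction and the same value of $\iota$ but are not related by Vieta involutions and coordinate permutations.
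\end{theorem}

For rings outside Theorem \ref{thm:main}(2) we therefore decide transitivity, but we do not give a complete set of invariants. We also prove no new case of \eqref{Q}. Section \ref{sec:2} constructs $\iota$, Section \ref{sec:3} outlines the rest of the argument, and Sections \ref{sec:4}--\ref{sec:8} supply the proofs.

\subsection{Background}\label{ss:background}
Two pairs in a group are \emph{Nielsen equivalent} if they differ by an automorphism of the free group $F_2$. Such an automorphism has a determinant $\epsilon=\pm1$ on the abelianization, and it sends the commutator of the generators to a conjugate of its $\epsilon^{\text{th}}$ power. Hence the conjugacy class of $[A,B]$, taken up to inversion, is constant on Nielsen classes. This is the \emph{Higman invariant}. McCullough and Wanderley \cite{MW} conjectured that it classifies the generating pairs of $\SL_2(k)$.

The traces $(\tr A,\tr B,\tr AB)$ satisfy \eqref{eq:markoff} with $\kappa=\tr[A,B]+2$. On these triples, automorphisms of $F_2$ act through Vieta involutions and coordinate transpositions, each of which comes from an automorphism of determinant $-1$.

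Over a ring the Higman invariant can be refined. Pull back the Steinberg extension of $\SL(R)$ along $g\mapsto\operatorname{diag}(g,\det g^{-1})$ to obtain a central extension
\[1\to K_2(R)\to\widetilde{\GL}_2(R)\to\GL_2(R)\to1,\]
and let $\widetilde{\SL}_2(R)$ be the preimage of $\SL_2(R)$. The \emph{lifted commutator} $[\tilde A,\tilde B]$ does not depend on the lifts of $A$ and $B$. When $A$ and $B$ commute it lies in $K_2(R)$ and is denoted $A\star B$. Lifting to a central extension is a standard source of invariants for mapping class group orbits; see \cite{FV} and \cite{DT}.

\begin{definition}
Let $C=\left[\begin{smallmatrix}0&1\\-1&\kappa-2\end{smallmatrix}\right]$ and
\[K(R,\kappa)=K_2(R)\big/\{C\star g\mid g\in R[C]^\times\}.\]
\end{definition}

\section{The lifted Higman invariant}\label{sec:2}

We first collect what we need about $K_2$. For a local ring whose residue field has more than five elements, $K_2$ is generated by symbols $\{a,b\}$ of units, subject only to bimultiplicativity and $\{a,1-a\}=1$ \cite{vdK2}. Since $K_2(k)$ is trivial, it follows that $K_2(R)$ is a finite $p$-group.

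When $1-ab$ is a unit there is a Dennis--Stein symbol $\langle a,b\rangle$, which equals $\{1-ab,b\}$ if $b$ is a unit. These symbols satisfy
\begin{equation}\label{eq:DS}
\langle a,b\rangle=\langle b,a\rangle^{-1},\quad
\langle a,b\rangle\langle a,c\rangle=\langle a,b+c-abc\rangle,\quad
\langle a,bc\rangle=\langle ab,c\rangle\langle ac,b\rangle.
\end{equation}
For an ideal $J\subseteq\fm$, the kernel of $K_2(R)\to K_2(R/J)$ is generated by the $\langle j,a\rangle$ with $j\in J$ \cite[III.5.11]{Wei}.

Let $W$ be the ring of Witt vectors of $k$, so that $R$ is a $W$-algebra. We write $[\,\cdot\,]$ for Teichm\"uller representatives and fix a lift $\kappa_0\in W$ of $\bar\kappa$.

\begin{lemma}\label{lem:star}
Let $R'=R[\rho]/(\rho^2-(\kappa-2)\rho+1)$. The map $K_2(R)\to K_2(R')$ is injective, and it sends $C\star(a+bC)$ to $\{\rho,a+b\rho\}\{\rho^{-1},a+b\rho^{-1}\}$.
\end{lemma}

\begin{proof}
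Composing the map with the transfer gives squaring, which is injective on $K_2(R)$. Over $R'$ the matrix $C$ has the eigenvector $(1,\rho)$, so $C$ and $a+bC$ can be made upper triangular together. The upper unipotent group lifts isomorphically to a subgroup of the Steinberg group that is normalized by lifts of diagonal matrices. Hence $\star$ depends only on the diagonals, and it is the product of the symbols of corresponding diagonal entries \cite[\S\S8--9]{Mil}.
\end{proof}

\begin{proposition}\label{prop:iota}
There is a map $\iota$ from Markoff triples with essential reduction to $K(R,\kappa)$, compatible with quotients of $R$, that has the following properties.
\begin{enumerate}
\item An automorphism of $F_2$ of determinant $\epsilon$ replaces $\iota$ by $\iota^\epsilon$.
\item If $[\tilde A',\tilde B']$ is conjugate to $c\,[\tilde A,\tilde B]$ with $c\in K_2(R)$, then the values of $\iota$ on the two trace triples differ by the factor $c$.
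\end{enumerate}
\end{proposition}

\begin{proof}
Given such a triple, the relations $A^2=xA-1$, $B^2=yB-1$, and $AB+BA=yA+xB+z-xy$ define a quaternion algebra over $R$. It is Azumaya because $\kappa-4$ is a unit, and it is split because $R$ is finite. So the triple comes from a pair in $\SL_2(R)$, unique up to $\GL_2(R)$-conjugacy. The reduced pair generates $\SL_2(k)$, so its commutator is not scalar. Thus $[A,B]$ has a cyclic vector and is conjugate to $C$.

The centralizer of $C$ is $R[C]^\times$. Therefore the conjugacy classes of $\widetilde{\GL}_2(R)$ above the class of $C$ form a torsor under $K(R,\kappa)$. Inversion preserves this torsor and satisfies $(c\xi)^{-1}=c^{-1}\xi^{-1}$. As $K(R,\kappa)$ has odd order, inversion fixes exactly one class $\xi_0$. Define $\iota$ by $[\tilde A,\tilde B]\in\iota\xi_0$. The stated properties follow at once.
\end{proof}

\begin{lemma}\label{lem:small}
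Suppose $\fm=(p,\kappa-\kappa_0,r)$, and let $\lambda=[\zeta](1+r)$ with $\zeta\in k^\times$. If $J\subseteq\fm$ is an ideal with $\fm J=0$, the kernel of $K(R,\kappa)\to K(R/J,\kappa)$ consists of the symbols $\{\lambda,1+j\}$ with $j\in J$.
\end{lemma}

\begin{proof}
Units of $(R/J)[C]$ lift to $R[C]$, so the kernel is generated by the $\langle j,a\rangle$. The first and third relations in \eqref{eq:DS} give $\langle j,jc\rangle^2=1$, so $\langle j,jc\rangle=1$. The second relation then shows that $a\mapsto\langle j,a\rangle$ is additive. This map kills Teichm\"uller representatives, which have order prime to $p$, and so it kills $W$. By the third relation it kills $\fm^2$, and $\langle j,ca\rangle=\langle jc,a\rangle$ for $a\in\fm$. The kernel is therefore generated by the $\langle j,\kappa\rangle$ and the $\langle j,r\rangle$.

By Lemma \ref{lem:star}, computing in $K_2(R')$,
\[\big(C\star(1-jC)\big)^{-1}=\langle j,\rho\rangle\langle j,\rho^{-1}\rangle=\langle j,\kappa-2-j\rangle=\langle j,\kappa\rangle.\]
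So $\langle j,\kappa\rangle$ is trivial in $K(R,\kappa)$. Finally, $\langle j[\zeta],r\rangle=\langle j,\lambda\rangle=\{1-j\lambda,\lambda\}$.
\end{proof}

\section{Overview of the remaining sections}\label{sec:3}

We assume \eqref{Q} from here through Section \ref{sec:7}.

\subsection{The main definitions}

\begin{notation}
Let $V^+\subset V$ consist of the words of even length, and let
\[T(x,y,z)=(x,z,xz-y),\qquad\omega=\frac{dx\wedge dy}{2z-xy}.\]
\end{notation}

We have $T^2=\sigma_z\sigma_y\in V^+$, and the same holds for the analogous rotations $T_y$ and $T_z$ that fix the other coordinates. The form $\omega$ extends to a nowhere vanishing form on the smooth locus of \eqref{eq:markoff}. Vieta involutions and transpositions negate it, so $V^+$ preserves it.

\begin{definition}
Let $\alpha=\zeta+\zeta^{-1}\in k\backslash\{\pm2\}$. As in \cite{Mar}, $\ord(\alpha)$ is the least positive even $N$ with $\zeta^N=1$. It divides $q-1$ or $q+1$. Call $\alpha$ \emph{maximal} if $\ord(\alpha)=q\pm1$ and $\alpha^2\neq\bar\kappa$.
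\end{definition}

If $\alpha$ is maximal of order $N$, the triples over $k$ with first coordinate $\alpha$ are
\begin{equation}\label{eq:conic}
(\alpha,\;av+bv^{-1},\;a\zeta v+b\zeta^{-1}v^{-1}),\qquad v^N=1,
\end{equation}
for suitable $a,b\in\bF_{q^2}$ with $ab=(\alpha^2-\bar\kappa)/(\alpha^2-4)\neq0,1$. The map $T$ multiplies $v$ by $\zeta$. The use of these conics goes back to \cite{BGS}.

By \cite[Section 11]{MW} (see \cite[Theorem 2.5]{Mar}), a triple over $k$ with two zero coordinates is nonessential. Any other nonessential triple either has $\bF_p(x^2,y^2,z^2,\bar\kappa)\neq k$ or has all of its coordinates among
\begin{equation}\label{eq:nine}
0,\quad\pm1,\quad\pm\sqrt2,\quad\tfrac12(\pm1\pm\sqrt5).
\end{equation}

\begin{lemma}\label{lem:maximal}
Maximal elements of both orders exist, and every triple \eqref{eq:conic} is essential. Under \eqref{Q}, $V^+$ is transitive on the essential triples over $k$.
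\end{lemma}

\begin{proof}
Let $N=q\pm1$. Since $N/2\geq8$, there are $\varphi(N/2)/2\geq2$ values of $\alpha^2$ with $\ord(\alpha)=N$, and one of them is not $\bar\kappa$. The order $N/2$ of $\zeta^2$ exceeds both $5$ and $\sqrt q+1$. So $\alpha$ is not in \eqref{eq:nine}, and $\bF_p(\alpha^2)=k$. This proves the first sentence.

If $V^+$ is not transitive, it has two orbits and $\sigma_z$ exchanges them. The map $\nu(x,y,z)=(x,-y,-z)$ commutes with $V$. It agrees with $T^{N/2}\in V^+$ on a conic \eqref{eq:conic} with $4\mid N$, so it preserves both orbits. But $T^2$ and $\nu$ act transitively on a conic with $4\nmid N$, and $\sigma_z$ preserves that conic. This is a contradiction.
\end{proof}

Near an essential triple with $\bar x^2\neq4$, make an unramified extension of scalars if necessary and write $x=\lambda+\lambda^{-1}$ and $u=z-\lambda^{-1}y$. Equation \eqref{eq:markoff} becomes $u(z-\lambda y)=\kappa-x^2$. One of the two factors on the left is a unit, and we choose $\lambda$ so that $u$ is. Then $\lambda$ and $u$ are local coordinates, in which
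\begin{equation}\label{eq:coords}
T(\lambda,u)=(\lambda,\lambda u),\qquad\omega=\dlog\lambda\wedge\dlog u.
\end{equation}

\begin{notation}\label{not:G}
Let $\Lambda=W[[s]]$, and make $R$ a $\Lambda$-algebra by $s\mapsto\kappa-\kappa_0$. Fix a triple $P_0$ over $k$ whose first coordinate is maximal of order $q-1$. The completed local ring at $P_0$ of the surface \eqref{eq:markoff} over $\Lambda$ is
\[\cA=\Lambda[[t,w]],\qquad\text{where }\lambda=[\bar\lambda](1+t)\text{ and }u=[\bar u](1+w).\]
Let $\fM=(p,s,t,w)$. We regard $\Lambda$-automorphisms of $\cA$ as maps given by pairs of power series. Let $G$ be the closure, in this profinite group, of the stabilizer of $P_0$ in $V^+$.
\end{notation}

Triples over $R$ that reduce to $P_0$ are pairs $(t,w)\in\fm\times\fm$, or equivalently local $\Lambda$-algebra maps $\cA\to R$. The essential ones are the surjections: the subring generated by $x$, $y$, and $z$ has residue field $k$, so it contains the image of $W$ and, by Hensel's lemma, $\lambda$. By Lemma \ref{lem:maximal}, the $V^+$-orbits of essential triples over $R$ correspond to the $G$-orbits of essential triples above $P_0$.

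For $f\in1+\fm$, the \emph{twist} of $P$ by $f$ is the triple $P_f$ obtained by replacing $u$ with $fu$. If $A=\operatorname{diag}(\lambda,\lambda^{-1})$, twisting replaces $B$ by $BD$ with $D=\operatorname{diag}(f,f^{-1})$. This multiplies the lifted commutator by $A\star D$, so
\begin{equation}\label{eq:twist}
\iota(P_f)=\iota(P)\{\lambda,f\}^2.
\end{equation}

\subsection{Proof strategy}
We show that $G$ contains enough Hamiltonian maps to move a formal curve almost freely. The only motions we fail to produce are those whose Hamiltonian would require division by $p$, and a $p$-adic regulator shows that $\iota$ forbids these. The steps are as follows.
\begin{itemize}
\item Section \ref{sec:4} uses one conic to show that $G$ is as large as possible to first order.
\item Section \ref{sec:5} produces higher-order elements of $G$ by taking commutators.
\item Section \ref{sec:6} classifies orbits when $R$ has one generator over $\Lambda$.
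\item Section \ref{sec:7} treats two generators and proves Theorems \ref{thm:main} and \ref{thm:nielsen}.
\item Section \ref{sec:8} finds a further constraint on $G$, which proves Theorem \ref{thm:limit}.
\end{itemize}

\section{The stabilizer of a triple to first order}\label{sec:4}

Stabilizers in this section are taken in $V^+$. By Lemma \ref{lem:maximal}, each assertion below holds at all essential triples over $k$ or at none. Fix a conic \eqref{eq:conic} with $N=q+1$. On it, $v^2$ takes $\frac12(q+1)\geq9$ values, and $y^2$ and $z^2$ are functions of degree two in $v^2$. So at least five values of $v^2$ give triples with no coordinate equal to $\pm2$. Call such triples \emph{semisimple}.

\begin{proposition}\label{prop:linear}
The stabilizer of an essential triple over $k$ acts on the tangent plane as the full group $\SL_2(k)$.
\end{proposition}

\begin{proof}
Take a point of the conic with $y^2\neq4$, and write $y=\mu+\mu^{-1}$ and $N'=\ord(y)$. By \eqref{eq:coords}, $T^N$ acts on the tangent plane as the transvection $\xi\mapsto\xi+N\omega(\xi,e)e$, where $\omega(\cdot,e)=\dlog\lambda$. Up to sign, $T_y^{N'}$ acts in the same way with $\omega(\cdot,e')=\dlog\mu$. We have
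\[c\coloneqq\omega(e,e')^2=\frac{(2z-xy)^2}{(x^2-4)(y^2-4)}=1+\frac{4(\bar\kappa-4)}{(x^2-4)(y^2-4)}.\]
Along the conic $c$ takes at least $\frac14(q-3)$ values. This exceeds the number of elements of $k$ that are zero or lie in a proper subfield, so we may assume $c\neq0$ and $\bF_p(c)=k$. The two transvections are then simultaneously conjugate over $\bar k$ to $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\\pm NN'c&1\end{smallmatrix}\right]$. By Dickson's theorem \cite[Theorem 2.8.4]{Gor} they generate a group of order $|\SL_2(k)|$.
\end{proof}

\begin{proposition}\label{prop:quadratic}
Let $\fn$ be the maximal ideal of an essential triple on the surface over $k$. Some element of the stabilizer acts trivially on $\fn/\fn^2$ but not on $\fn/\fn^3$.
\end{proposition}

\begin{proof}
Suppose not, so that the stabilizer acts on $\fn/\fn^3$ through $\SL_2(k)$. Work over $\bar k$ and modulo $\fn^3$ at a semisimple point of the conic. Let $\ell$ and $\ell'$ be the logarithms of $\lambda$ and $u$, normalized to vanish at the point. Then $g=T^N$ fixes $\ell$ and sends $\ell'$ to $\ell'+N\ell$. Let $j$ denote the action of $-1\in\SL_2(k)$, and write
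\[j\ell'=-\ell'+c_0\ell^2+c_1\ell\ell'+c_2\ell'^2.\]
Since $j$ commutes with $g$, we have $Nj\ell=(g-1)j\ell'$ and $(g-1)j\ell=0$. These force $c_2=0$ and $j\ell=-\ell+c_1\ell^2$. The Jacobian of $j$ is then $1-3c_1\ell$ modulo $\fn^2$. As $j$ preserves $\omega$, we get $c_1=0$ and $j\ell=-\ell$.

The same reasoning applies to the logarithms $\ell_y$ and $\ell_z$ of the eigenvalues attached to $y$ and $z$. The $(-1)$-eigenspace of $j$ has dimension two, so $\ell$, $\ell_y$, and $\ell_z$ are linearly dependent modulo $\fn^3$. On the conic $\ell=0$, so the Wronskian of $\ell_y$ and $\ell_z$ along the conic vanishes at our point. With a dot for $v\frac{d}{dv}$ we have $\ddot y=y$ and $\dot y^2=y^2-4ab$, which give
\[\dot\ell_y=\frac{\dot y}{(y^2-4)^{1/2}},\qquad\ddot\ell_y=\frac{4(ab-1)y}{(y^2-4)^{3/2}},\]
and likewise for $z$. Therefore $z\dot y(y^2-4)-y\dot z(z^2-4)=0$ at every semisimple point of the conic. This expression is an even Laurent polynomial in $v$ with exponents in $[-4,4]$ and leading coefficient $a^4\zeta(1-\zeta^2)\neq0$. It cannot vanish at five values of $v^2$.
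\end{proof}

\begin{proposition}\label{prop:nolift}
Let $\Lambda_1$ be a quotient of $\Lambda$ of length two. No triple over $\Lambda_1$ with essential reduction is fixed by the whole stabilizer of that reduction.
\end{proposition}

\begin{proof}
Otherwise some $V^+$-orbit $\mathcal O$ over $\Lambda_1$ maps bijectively onto the essential triples over $k$. A point of $\mathcal O$ with $\bar x^2\neq4$ is then fixed by $T^{\ord(\bar x)}$, so \eqref{eq:coords} shows that $\lambda$ is a Teichm\"uller representative. The same holds for the other coordinates. If $\Lambda_1=k[s]/(s^2)$, the point of $\mathcal O$ above a semisimple triple thus has coordinates in $k$, contradicting $\kappa=\bar\kappa+s$.

So $\Lambda_1=W/p^2$. We claim that no coordinate in $\mathcal O$ reduces to $\pm2$. Suppose $\bar x=\pm2$, and let $M$ be the matrix by which $T$ acts on $(y,z)$. Then $M^{2p}$ fixes $(y,z)$ and $M(y,z)$. These vectors have determinant $x^2-\kappa$, a unit, so $M^{2p}=1$. But $M^2=1+U$ with $\bar U\neq0$ nilpotent, and $(1+U)^p=1+pU\neq1$ because $p\geq5$.

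Let $\phi$ be the Witt vector Frobenius, and define the polynomial $Q$ by $Q(\mu+\mu^{-1})=\mu^p+\mu^{-p}$. We have shown that $Q(y)=\phi(y)$ for every coordinate $y$ occurring in $\mathcal O$. Above our conic, the second and third coordinates along a $T^2$-orbit are $\tilde a[\zeta]^i+\tilde b[\zeta]^{-i}$ with $i\in\bZ$, for some lifts $\tilde a$ and $\tilde b$. Since $Q$ is odd and $\pm\zeta^i$ runs over all $(q+1)^{\text{th}}$ roots of unity, the Laurent polynomial
\[F(v)=\tfrac1p\big(Q(\tilde av+\tilde bv^{-1})-\phi(\tilde a)v^p-\phi(\tilde b)v^{-p}\big)\bmod p\]
vanishes whenever $v^{q+1}=1$.

Rescale $v$ so that $y=\eta(v+v^{-1})$ with $\eta^2=ab$. Then $F$ vanishes at the roots of $v^{q+1}=c$ for some $c\neq0$. Put $e=\eta^{-2}-1\neq0$, so that
\[y^2-4=\eta^2v^2\big(1-2(1+2e)v^{-2}+v^{-4}\big).\]
Apart from multiples of $v^{\pm p}$ we have $\dot F=\dot y\,(y^2-4)^{(p-1)/2}$. Let $P_i$ be the value at $1+2e$ of the $i^{\text{th}}$ Legendre polynomial, and let $D_i=(P_i-P_{i-1})/i$. By the generating function of the Legendre polynomials, the coefficient of $v^{p-2i}$ in $F$ is $-\frac12\eta^pD_i$ for $1\leq i\leq p-1$. The first values are
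\begin{gather*}
D_1=2e,\qquad D_2=2e+3e^2,\qquad D_3=2e+8e^2+\tfrac{20}3e^3,\\
D_4=2e+15e^2+30e^3+\tfrac{35}2e^4.
\end{gather*}
In particular $F\neq0$. It has at most $2p$ nonzero roots, so $q=p\geq17$.

Reducing $F$ modulo $v^{p+1}-c$ gives $D_{i+(p+1)/2}=-cD_i$ for $1\leq i\leq4$. Bonnet's recursion reads $(n+1)^2D_{n+1}-n^2D_n=2e(2n+1)P_n$, and it implies
\[(2n-1)(n+1)^2D_{n+1}-4n^3D_n+(2n+1)(n-1)^2D_{n-1}=2en(4n^2-1)D_n\]
for $2\leq n\leq p-2$. Taking $n=\frac12(p+5)$ and $n=\frac12(p+7)$, we obtain
\[98D_3-125D_2+27D_1=240eD_2,\qquad243D_4-343D_3+100D_2=672eD_3.\]
These simplify to $e^2(200e+213)=0$ and $13e^2(105e^2+172e+66)=0$. The resultant of the two polynomials in parentheses is $76545=3^7\cdot5\cdot7$, which is nonzero modulo $p$. This is the desired contradiction.
\end{proof}

\section{Hamiltonian elements of $G$}\label{sec:5}

The graded ring of $\cA$ with respect to $\fM$ is $k[\pi,s,t,w]$, where $\pi$ is the class of $p$. For $d\geq1$, let $\fg_d$ be the set of vector fields $\xi$, homogeneous of degree $d+1$, such that some element of $G$ is congruent to $\id+\xi$ modulo $\fM^{d+2}$. Products and commutators in $G$ make $\fg=\bigoplus\fg_d$ a graded Lie ring on which $G$ acts by conjugation. Its elements have divergence zero in $t$ and $w$, because $G$ preserves $\omega$.

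\begin{notation}
For $1\leq j\leq p-1$, let $S^j$ be the space of forms of degree $j$ in $k[t,w]$. We identify a polynomial $H$ with the vector field $(-H_w,H_t)$.
\end{notation}

Thus $S^j$ is the space of divergence-free fields of degree $j-1$, and the Lie bracket is the Poisson bracket. Each $S^j$ is an absolutely irreducible representation of $\SL_2(k)$ that is not isomorphic to any of its nontrivial Galois twists. So it is also irreducible over $\bF_p$, with endomorphism ring $k$.

\begin{proposition}\label{prop:lie}
Every automorphism of $\cA$ that acts on the tangent plane at $P_0$ with determinant $1$ agrees with an element of $G$ modulo $\fM^2$. Furthermore, $\pi^as^bS^j\subseteq\fg$ whenever $1\leq j\leq p-1$ and $a+b+j\geq3$.
\end{proposition}

\begin{proof}
The map $G\to\SL_2(k)$ is onto by Proposition \ref{prop:linear}. Let $G_0$ be its kernel, and let $E=k\pi+ks$. Taking the constant term modulo $\fM^2$ and the quadratic term modulo $(p,s)$ defines an equivariant homomorphism $G_0\to ES^1\oplus S^3$.

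Its image in $ES^1$ is $E'S^1$ for a $k$-subspace $E'\subseteq E$. If $E'\neq E$, there is a quotient $\Lambda_1$ of length two such that $G_0$ fixes every triple over $\Lambda_1$ above $P_0$. Then $\SL_2(k)$ acts on the affine plane of these triples, and it fixes the unique fixed point of $-1$. This contradicts Proposition \ref{prop:nolift}, so $E'=E$. The image in $S^3$ is nonzero by Proposition \ref{prop:quadratic}. Since $S^1$ and $S^3$ are not isomorphic, the homomorphism is onto. This proves the first claim, and it shows that
\[\fg_1\subseteq S^3\oplus ES^2\oplus E^2S^1\]
projects onto $S^3$.

The three summands are the isotypic components for $\SL_2(k)$, so $\fg_1$ is the sum of its intersections with them. In particular $S^3\subseteq\fg_1$. Conjugating by translations gives $(t+\ell)^3\in\fg_1$ for all $\ell\in E$, hence $\ell t^2,\ell^2t\in\fg_1$. So $\fg_1$ is the whole sum. The remaining cases follow from $[S^3,S^{j-1}]=S^j$ and $[S^2,S^j]=S^j$, which hold by irreducibility.
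\end{proof}

\begin{corollary}\label{cor:approx}
Let $\fb$ be $(t,w)$ or $\fM$, and let $2\leq n\leq p-1$. If an automorphism $h$ of $\cA$ satisfies $h^*\omega\equiv\omega\bmod\fb^{n-1}$, then $h$ agrees with an element of $G$ modulo $\fb^n$.
\end{corollary}

\begin{proof}
Replacing $h$ by $g\circ h$ with $g\in G$ does not change $h^*\omega$. So we may assume $h\equiv\id\bmod\fM^2$. Suppose $h\equiv\id+\xi$ modulo $\fb^n+\fM^{d+2}$, where $\xi$ is homogeneous of degree $d+1\geq2$ and has no monomial in $\fb^n$. Then $h^*\omega\equiv(1+\operatorname{div}\xi)\omega$ modulo $\fb^{n-1}+\fM^{d+1}$, so $\operatorname{div}\xi=0$. The degree of $\xi$ in $t$ and $w$ is at most $p-2$. Hence $\xi\in\fg_d$, and composing with an element of $G$ removes it. Now let $d\to\infty$ and use that $G$ is closed.
\end{proof}

Beyond degree $p-1$ we need only two monomials in each degree, but we need them with coefficients in $\Lambda$.

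\begin{corollary}\label{cor:monomials}
Let $m\geq3$ and $c\in\Lambda$, and let $H$ be $ct^m$ or $ct^{m-1}w$. Some element of $G$ is congruent to $(t-H_w,\,w+H_t)$ modulo $(t,w)^m$.
\end{corollary}

\begin{proof}
The forms $H\in\Lambda[t,w]$ with this property make up a graded Lie ring under the Poisson bracket. It contains every cubic form, by Corollary \ref{cor:approx} with $\fb=(t,w)$ and $n=3$. Now induct on $m$ using
\[[t^3,t^{m-1}w]=3t^{m+1},\quad[t^{m-1}w,t^2w]=(m-3)t^mw,\quad[t^m,tw^2]=2mt^mw.\]
Since $p\geq5$, one of $m-3$ and $2m$ is a unit.
\end{proof}

\section{Rings with one generator over $\Lambda$}\label{sec:6}

\subsection{The regulator}
The next lemma is the explicit form of Kato's syntomic symbol map \cite{Kat}. We include a direct proof, which uses the modified polylogarithms of \cite{Col}.

\begin{lemma}\label{lem:reg}
Let $B$ be a $p$-adically complete ring without $p$-torsion, and let $\phi$ be an endomorphism that lifts the $p^{\text{th}}$ power map of $B/p$. Let $d=(\vartheta_1,\dots,\vartheta_n)$ be a tuple of derivations with $\vartheta_i\phi=p\phi\vartheta_i$. For units $f$ and $g$ put
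\[L(f)=\tfrac1p\log\big(f^p/\phi(f)\big),\qquad\reg(f,g)=L(f)\dlog g-L(g)\,\phi(\dlog f)\in B^n,\]
where $\phi$ acts on $B^n$ coordinatewise. Then $\reg$ is a homomorphism in each variable, and $\reg(1-f,f)\in dB$ whenever $f$ and $1-f$ are units.
\end{lemma}

\begin{proof}
The first claim is clear, as is the identity
\begin{equation}\label{eq:dL}
dL(f)=(1-\phi)\dlog f.
\end{equation}
The series $\ell_i(X)=\sum_{p\nmid j}X^j/j^i$ is congruent modulo $p^r$ to a polynomial divided by $1-X^{p^r}$. So it lies in the $p$-adic completion of $\bZ[X,(1-X)^{-1}]$ and can be evaluated at $f$. We have $d\ell_2(f)=\ell_1(f)\dlog f$ and $p\,\ell_1(f)=\log\big((1-f^p)/(1-f)^p\big)$.

Write $F=\phi(f)$ and $L=L(f)$, so that $f^p=Fe^{pL}$. Put $\Li_{-j}(X)=(X\frac d{dX})^j\frac X{1-X}$ for $j\geq0$. Taylor's formula gives
\[-L(1-f)=\ell_1(f)+\Sigma,\qquad\text{where }\Sigma=\sum_{j\geq1}\frac{p^{j-1}L^j}{j!}\Li_{1-j}(F).\]
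The series $S=\ell_2(f)+\sum_{j\geq2}\frac{p^{j-2}L^j}{j!}\Li_{2-j}(F)$ converges in $B$. By \eqref{eq:dL},
\begin{align*}
dS&=\ell_1(f)\dlog f+\Sigma\,(1-\phi)\dlog f+\Big(\Sigma-\frac{LF}{1-F}\Big)\phi(\dlog f)\\
&=-L(1-f)\dlog f+L\,\phi(\dlog(1-f))=-\reg(1-f,f).\qedhere
\end{align*}
\end{proof}

For the rest of this section let $B=\Lambda[[\tau]]$ and $\lambda=[\bar\lambda](1+\tau)$.

\begin{corollary}\label{cor:divisible}
Let $f\in B$ satisfy $f\equiv1+c\tau^m\bmod\tau^{m+1}$ with $c\in\Lambda$ and $m\geq2$. If $\{\lambda,f\}$ is trivial in $K(B/I,\kappa)$ for every proper open ideal $I$, then $c\in(m+1)\Lambda$.
\end{corollary}

\begin{proof}
Let $\Lambda'$ be a local factor of $\Lambda[\rho]/(\rho^2-(\kappa-2)\rho+1)$. It is free over $\Lambda$, and it is the ring of power series in $\rho-[\bar\rho]$ over the Witt vectors of $k(\bar\rho)$. On $B'=\Lambda'[[\tau]]$, extend the Witt vector Frobenius by $\phi(\rho)=\rho^p$ and $\phi(\lambda)=\lambda^p$, and take the single derivation $\vartheta=(1+\tau)\frac\partial{\partial\tau}$.

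Lemma \ref{lem:reg} gives a continuous pairing with values in the profinite group $B'/\vartheta B'$. Modulo any open subgroup, the pairing factors through the units of some $B'/IB'$, and hence through $K_2(B'/IB')$. We have $\reg(\rho,g)=0$ for all $g$. So Lemma \ref{lem:star} and our hypothesis show that $\reg(f,\lambda)=L(f)$ lies in $\vartheta B'$.

Since $\phi(\tau)\equiv p\tau\bmod\tau^2$, we have $L(f)\equiv(c-p^{m-1}\phi(c))\tau^m\bmod\tau^{m+1}$. Therefore $c-p^{m-1}\phi(c)\in(m+1)\Lambda'$. The inverse $\sum_i(p^{m-1}\phi)^i$ of $1-p^{m-1}\phi$ preserves this ideal, so $c\in(m+1)\Lambda'\cap\Lambda=(m+1)\Lambda$.
\end{proof}

\subsection{Moving arcs}
An \emph{arc} is a triple over $B$ above $P_0$, written $(t(\tau),w(\tau))$, such that $t'(0)$ or $w'(0)$ is a unit. For $f\in B$ congruent to $1$ modulo the maximal ideal, let $\gamma_f$ be the arc $(\tau,f-1)$. It is the twist of $\gamma_1$ by $f$.

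\begin{lemma}\label{lem:arcs}
Every arc is $G$-equivalent to some $\gamma_f$ with $f\equiv1\bmod\tau^2$. For such an $f$, and any $m\geq2$ and $c\in\Lambda$, the arc $\gamma_f$ is $G$-equivalent to some $\gamma_{f'}$ with $f'\equiv f+(m+1)c\tau^m\bmod\tau^{m+1}$.
\end{lemma}

\begin{proof}
Given an arc, choose an affine map $h$ such that $h(\tau,0)$ agrees with the arc modulo $\tau^2$ and $h^*\omega\equiv\omega\bmod(t,w)$. By Corollary \ref{cor:approx} with $n=2$, the arc is equivalent to one that is $(\tau,0)$ modulo $\tau^2$.

Apply to such an arc the elements of Corollary \ref{cor:monomials} with Hamiltonians $ct^mw$ and $ct^{m+1}$. Modulo $\tau^{m+1}$ they add $(-c\tau^m,0)$ and $(0,(m+1)c\tau^m)$, respectively. A convergent product of elements of the first kind makes the first coordinate equal to $\tau$, which proves the first claim. For the second, apply one element of the second kind, and then restore the first coordinate in degrees greater than $m$.
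\end{proof}

\begin{proposition}\label{prop:one}
Suppose $R$ is generated by one element over $\Lambda$. Then $\iota$ induces a bijection from the $G$-orbits of essential triples above $P_0$ to $K(R,\kappa)$.
\end{proposition}

\begin{proof}
Choose a surjection $B\to R$, sending $\tau$ to $0$ if $\Lambda\to R$ is already onto. The essential triples above $P_0$ are exactly the images of arcs. By Lemma \ref{lem:small} and induction on the length of $R$, every element of $K(R,\kappa)$ has the form $\{\lambda,f\}$ with $f\in1+\fm$. Since this group has odd order, \eqref{eq:twist} proves surjectivity.

Now take two essential triples above $P_0$ with the same invariant. By Lemma \ref{lem:arcs} we may assume they are the images of $\gamma_f$ and $\gamma_{f'}$ with $f\equiv1\bmod\tau^2$. Then $\{\lambda,f'/f\}$ is trivial in $K(R,\kappa)$. Write $B$ as the inverse limit of finite rings $\cdots\to R_1\to R_0=R$, where each kernel is annihilated by the maximal ideal. If $\{\lambda,f'/f\}$ is trivial in $K(R_i,\kappa)$, Lemma \ref{lem:small} lets us make it trivial in $K(R_{i+1},\kappa)$ without changing the image of $f'$ in $R_i$. Passing to the limit, we may assume that $\gamma_f$ and $\gamma_{f'}$ have the same invariant over every finite quotient of $B$.

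This property persists when we move $\gamma_{f'}$ by $G$. By Lemma \ref{lem:arcs} we can arrange $f'\equiv f\bmod\tau^2$. Suppose $f'\equiv f+c\tau^m\bmod\tau^{m+1}$ for some $m\geq2$. Then $c\in(m+1)\Lambda$ by \eqref{eq:twist} and Corollary \ref{cor:divisible}, so Lemma \ref{lem:arcs} lets us arrange $f'\equiv f\bmod\tau^{m+1}$. Orbits of the compact group $G$ are closed, so the two arcs lie in the same orbit.
\end{proof}

\section{Proofs of the classification theorems}\label{sec:7}

Let $\delta$ be the dimension of $\fm/(\fm^2,p,s)$ over $k$. Essential triples exist exactly when $\delta\leq2$, and Proposition \ref{prop:one} covers $\delta\leq1$. For $\delta=2$ we use a simpler regulator.

\begin{lemma}\label{lem:short}
Suppose $\fm^{(p-1)/2}=0$. Let $\lambda\in R^\times$ and $f\in1+\fm$. If $\{\lambda,f\}$ is trivial in $K(R,\kappa)$, then $\log f\,\dlog\lambda$ is exact in $\Omega^1_{R/\Lambda}$.
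\end{lemma}

\begin{proof}
Let $R''=R\otimes_\Lambda\Lambda'$, with $\Lambda'$ as in the proof of Corollary \ref{cor:divisible}. The $(p-1)^{\text{th}}$ power of its maximal ideal is zero. So $\log$ defines a homomorphism on its units that kills Teichm\"uller representatives. If $a=[\bar a]+e$ and $1-a$ are units, then $\log(1-a)\dlog a$ is $de$ times a polynomial in $e$ of degree at most $p-2$ over $\Lambda'$, and so it is exact. Hence $\{a,b\}\mapsto\log a\,\dlog b$ defines a map
\[K_2(R'')\to\Omega^1_{R''/\Lambda'}/dR''=(\Omega^1_{R/\Lambda}/dR)\otimes_\Lambda\Lambda'.\]
It kills $\{\rho,b\}$ because $d\rho=0$. Now apply Lemma \ref{lem:star} and the freeness of $\Lambda'$.
\end{proof}

\begin{proposition}\label{prop:two}
Suppose $\delta=2$. Then $\iota$ takes at least $q-1$ values on essential triples. If also $\fm^{(p-1)/2}=0$, then essential triples above $P_0$ with the same invariant lie in the same $G$-orbit.
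\end{proposition}

\begin{proof}
First let $R=k[t,w]/(t,w)^2$ with $s=0$. The essential triples above $P_0$ form a torsor under $\GL_2(k)$, and $G$ acts through $\SL_2(k)$. The orbits are represented by the twists of the triple $(t,w)$ by $1+cw$ with $c\neq-1$. Since $w\,dt$ is not exact, \eqref{eq:twist} and Lemma \ref{lem:short} show that these $q-1$ triples have distinct invariants. Every $R$ with $\delta=2$ has this ring as its quotient by $(\fm^2,p,s)$, and all lifts of essential triples from the quotient are essential. This proves the first claim.

We prove the second claim by induction on the length of $R$, the base case having just been treated. Let $J\subseteq(\fm^2,p,s)$ be a minimal ideal, and let $P$ and $P'$ have the same invariant. By induction we may assume $P\equiv P'\bmod J$. Their difference lies in $k^2\otimes J$. After applying one element of $G$ to both triples, we may assume that they have the same $\lambda$. Then $P'$ is the twist of $P$ by $1+j$ for some $j\in J$, and $j\dlog\lambda$ is exact by Lemma \ref{lem:short}.

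Let $I$ be the kernel of $P\colon\cA\to R$. Exactness provides $H\in\cA$ such that $\lambda H_\lambda$ maps to $j$ and $uH_u$ maps to $0$. The derivation
\[X=\lambda u\,(H_\lambda\partial_u-H_u\partial_\lambda)\]
preserves $\omega$ and has coefficients in $P^{-1}(J)$. Give $t$ and $w$ weight $1$ and give $p$ and $s$ weight $2$, and let $F^i\subset\cA$ be the ideal of elements of weight at least $i$. We have $P^{-1}(J)\subseteq F^2$. Hence $XF^i\subseteq F^{i+1}$, and
\[X^2\cA\subseteq XF^2\subseteq\fM P^{-1}(J)\subseteq I.\]

Let $h$ be the automorphism obtained by applying $\sum_{i\leq p-2}X^i/i!$ to $t$ and $w$. The last inclusion gives $h(P)=P'$. By the Leibniz rule, $h^*\omega\equiv\omega$ modulo $F^{p-1}\subseteq\fM^{(p-1)/2}$. So Corollary \ref{cor:approx} provides $g\in G$ that agrees with $h$ modulo $\fM^{(p-1)/2}\subseteq I$, and $g(P)=P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
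The group $V^+$ preserves $\iota$, and each Vieta involution inverts it. Under either hypothesis of (2), Lemma \ref{lem:maximal} and Propositions \ref{prop:one} and \ref{prop:two} show that the $V^+$-orbits are the nonempty fibers of $\iota$. This proves (2).

If $\delta\leq1$, as happens when $R=\bZ[\kappa,r]$, then $\iota$ is onto. Since $K(R,\kappa)$ has odd order, there are $\frac12(|K(R,\kappa)|+1)$ orbits, and (1) follows. If $\delta=2$, then $\iota$ takes at least $q-1$ values. So $K(R,\kappa)$ is nontrivial and there is more than one orbit, which again agrees with (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We use the computations of Dennis and Stein \cite[Section 4]{DS}. The group $K_2(k[t]/(t^n))$ is trivial. If a $p$-adic field has ring of integers $\mathcal O$, uniformizer $\varpi$, ramification index $e$, and exactly $p^r$ roots of unity of $p$-power order, then $K_2(\mathcal O/\varpi^m)$ is cyclic of order $p^i$, where $i$ is the integer in $[0,r]$ nearest to $\lfloor\frac me-\frac1{p-1}\rfloor$. So $K_2(R)$ is trivial for the rings in the first assertion and has order $p$ for those in the second. When $\kappa=0$, specializing $\rho$ to $-1$ in Lemma \ref{lem:star} shows that $(C\star g)^2=1$ for all $g$. Hence $K(R,0)=K_2(R)$.
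\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nielsen}]
The condition is necessary, being the Higman invariant in $\widetilde{\SL}_2(R)$. For the converse, we may assume that the lifted commutators are conjugate, so that the two triples have the same invariant. From now on we apply only automorphisms of determinant $1$ to the pairs. By Lemma \ref{lem:maximal} we may assume that both triples reduce to $P_0$.

An automorphism of $F_2$ that fixes an essential triple over $k$ conjugates a corresponding pair by some $g\in\GL_2(k)$. The value $\chi(\det g)$, where $\chi$ is the quadratic character, defines a character $\theta$ of the stabilizer of the triple.

We first make the reduced pairs $\SL_2(k)$-conjugate. If $\bar\kappa=0$ they already are, since their commutators are $\SL_2(k)$-conjugate and every matrix centralizing such a commutator has square determinant. If $\bar\kappa\neq0$, it suffices to find an automorphism of determinant $1$ with $\theta=-1$. For each sign $\epsilon$, the Hasse bound gives at least $\frac14(p-2\sqrt p-11)>9$ values of $x$ with $\chi(4-x^2)=\chi(\bar\kappa-x^2)=\epsilon$. Choose one outside \eqref{eq:nine}, and let $\eta^2=(x^2-\bar\kappa)/(x^2-4)$. The triple $(x,2\eta,x\eta)$ is essential and has $2z=xy$. For a corresponding pair, $2A-x$ and $2B-y$ anticommute. So conjugation by $2A-x$, which has determinant $4-x^2$, sends $(A,B)$ to $(A,B^{-1})$. Transporting these two examples to $P_0$ gives automorphisms of determinant $-1$ with both values of $\theta$. Their product is the automorphism we want.

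The group $G$ is an extension of $\SL_2(k)$ by a pro-$p$ group, so it has no open subgroup of index two. Thus the elements of $V^+$ induced by automorphisms with $\theta=1$ are dense in $G$. By Propositions \ref{prop:one} and \ref{prop:two}, one of these automorphisms makes the two triples equal. The pairs are then conjugate by a matrix whose determinant is a square in $k$, hence in $R$. So they are $\SL_2(R)$-conjugate. Since they generate $\SL_2(R)$, this conjugation is induced by an inner automorphism of $F_2$.
\end{proof}

\section{A ring over which $\iota$ is not complete}\label{sec:8}

We now prove Theorem \ref{thm:limit}; this does not require \eqref{Q}. Let $k=\bF_p$, and let $\varrho_0\in\bZ_p$ be a root of unity with $\varrho_0^4\neq1$. Put
\[\varrho=\varrho_0(1+\varepsilon),\qquad\kappa=2-\varrho^2-\varrho^{-2}.\]
Then $\bar\kappa\neq0,4$ and $\Lambda=\bZ_p[[\varepsilon]]$, and $C$ has eigenvalues $-\varrho^{\pm2}$.

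We use shear coordinates on the one-holed torus; see \cite{CF}. For $abc=\varrho$, direct substitution shows that
\[x=bc+\frac1{bc}+\frac bc,\qquad y=ca+\frac1{ca}+\frac ca,\qquad z=ab+\frac1{ab}+\frac ab\]
is a Markoff triple and that $\omega=-\dlog a\wedge\dlog b$. The maps
\begin{equation}\label{eq:mutation}
(a,b,c)\mapsto(b,c,a),\qquad(a,b,c)\mapsto\Big(\frac1a,\;c(1+a^2),\;\frac{a^2b}{1+a^2}\Big)
\end{equation}
have orders three and two, and they send $(x,y,z)$ to $(y,z,x)$ and $(yz-x,z,y)$. So the group $\Delta$ they generate accounts for every product of Vieta involutions and permutations that preserves $\omega$.

Choose $\bar a,\bar b\in k^\times$ for which $\bar x$ is maximal of order $p-1$. This is possible because the smooth conic $b^2+Y^2-\bar xY+1=0$, where $Y=\varrho/a$, has a point with $bY\neq0$. Take the resulting triple as $P_0$. With $e=\varrho^{-1}-\varrho$ we have
\[zb-e\,bc=\varrho x,\qquad-\varrho yb+x\,bc=\varrho e.\]
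This linear system in $b$ and $bc$ has determinant $\varrho(x^2-\kappa)/b$, a unit at $P_0$. So the local ring of the surface at $P_0$ is a localization of $\Lambda[a,b]$.

\begin{notation}
Let $d=(\vartheta_a,\vartheta_b)=(a\partial_a,b\partial_b)$, and identify a $1$-form with its pair of coefficients with respect to $\dlog a$ and $\dlog b$. On functions of $a$ and $b$ over $\bZ_p$, define $\phi$ by $\phi(a)=a^p$ and $\phi(b)=b^p$, and put $\Pi=(1-\vartheta_a^{p-1})(1-\vartheta_b^{p-1})$. If $g$ is an element of $\Delta$ or an automorphism of $\cA$, write $a_g=a\circ g$ and $b_g=b\circ g$, and let
\[\beta_g=\Big(\frac{\partial_\varepsilon a_g}{a_g}\dlog b_g-\frac{\partial_\varepsilon b_g}{b_g}\dlog a_g\Big)\Big|_{\varepsilon=0}.\]
\end{notation}

Since $\vartheta_a^p\equiv\vartheta_a$ and $\vartheta_b^p\equiv\vartheta_b$ modulo $p$, we have
\begin{equation}\label{eq:Pi}
\Pi\vartheta_a\equiv\Pi\vartheta_b\equiv0,\qquad\Pi\phi\equiv\phi\pmod p.
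\end{equation}

\begin{lemma}\label{lem:constraint}
For every $g\in\Delta$ we have $\Pi^2(1-\phi)\beta_g\equiv0\bmod p^2$.
\end{lemma}

\begin{proof}
The group $\Delta$ acts on the localization of $\Lambda[a,b]$ at $(p,\varepsilon)$. In $K_2$ of this ring, modulo $2$-power torsion,
\begin{equation}\label{eq:cocycle}
\{a_g,b_g\}=\{a,b\}\{\varrho,f_g\},
\end{equation}
where $f_g$ is a product of functions $a_\gamma^{\pm1}$ with $\gamma\in\Delta$. Indeed, $\{a,a\}$, $\{b,b\}$, and $\{a,1+a^2\}$ are $2$-power torsion, so the generators \eqref{eq:mutation} satisfy \eqref{eq:cocycle} with $f_g=b^{-1}$ and $f_g=a$. For a product take $f_{g\circ h}=f_h\cdot(f_g\circ h)$. Apply $\dlog\wedge\dlog$ to \eqref{eq:cocycle}, differentiating in $\varepsilon$ as well. Comparing the coefficients of $d\varepsilon$ gives $\beta_g=\dlog f_g$.

Now set $\varepsilon=0$ and apply Lemma \ref{lem:reg} to the $p$-adic completion $B$ of $\bZ_p[a,b]_{(p)}$. The regulator kills the right side of \eqref{eq:cocycle}. So for $\gamma\in\Delta$ and $L=L(a_\gamma)$, the form
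\[\reg(a_\gamma,b_\gamma)=L\dlog b_\gamma-L(b_\gamma)(\dlog a_\gamma-dL)\]
is exact. Its wedge product with the closed form $\dlog a_\gamma-dL$ is then exact too. Up to sign this product is
\[L\dlog a\wedge\dlog b-\tfrac12d(L^2)\wedge\dlog b_\gamma.\]
Hence $L\dlog a\wedge\dlog b$ is exact, which means $L(a_\gamma)\in\vartheta_aB+\vartheta_bB$. It follows that $L(f_g)\in\vartheta_aB+\vartheta_bB$. By \eqref{eq:dL} we have $(1-\phi)\beta_g=dL(f_g)$, and two applications of \eqref{eq:Pi} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
If $g\in\Delta$ fixes $P_0$, then $\beta_g$ is regular at $P_0$, so the congruence of Lemma \ref{lem:constraint} holds in $\cA/(\varepsilon)$. This congruence is a closed condition on automorphisms of $\cA/(\varepsilon^2)$.

Let $h$ be the twist $(\lambda,u)\mapsto(\lambda,(1+p\varepsilon\lambda)u)$. Then $\beta_h$ is the contraction of $-\omega$ with $p\lambda u\partial_u$, which is $p\,d\lambda$. By \eqref{eq:Pi},
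\[\Pi^2(1-\phi)\beta_h\equiv-p\,\phi(d\lambda)\not\equiv0\pmod{p^2}.\]
So there is an $n\geq2$ such that no element of $\Delta$ fixing $P_0$ agrees with $h$ over
\[R=R_0[\varepsilon]/(\varepsilon^2),\qquad\text{where }R_0=\bZ_p[[t,w]]/(p,t,w)^n.\]
Let $P$ be the essential triple given by the quotient map $\cA\to R$, and let $P'=h(P)$. No element of $\Delta$ carries $P$ to $P'$. Neither does a map that negates $\omega$, because $h$ acts trivially on the tangent plane at $P_0$.

It remains to compare invariants. By \cite{vdK1}, the kernel of $K_2(R)\to K_2(R_0)$ is isomorphic to $\Omega^1_{R_0/\bZ}$, with $\{1+r\varepsilon,g\}$ corresponding to $r\dlog g$ for $r\in R_0$ and $g\in R_0^\times$. Thus
\[\{1+p\varepsilon\lambda,\lambda\}^2=\{1+\varepsilon,\exp(p\lambda)\}^2=\{-\varrho^2,\exp(p\lambda)\}.\]
Over $R$ the matrix $C$ is conjugate to $\operatorname{diag}(-\varrho^2,-\varrho^{-2})$, so the last symbol has the form $C\star g$. By \eqref{eq:twist}, $\iota(P')=\iota(P)$.
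\end{proof}

\end{document}
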